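\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\heat}{(\partial_t-\Delta)}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Curvature improvement along adjoint orbits for the Ricci flow}
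\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that on complete ancient solutions to the Ricci flow or the K\"ahler Ricci flow, each of Wilking's curvature conditions is equivalent to its nilpotent part. We also determine all adjoint orbits on which a given condition forces a lower curvature bound at every positive time.
\end{abstract}

\section{Introduction}

This paper concerns the way in which curvature conditions become stronger along the Ricci flow
\begin{align*}
\partial_t g(t)=-2\Rc(g(t)).
\end{align*}
A solution is called complete if each time slice is complete, and ancient if it exists for all $t\le 0$. We never assume that the curvature is bounded or that the flow is noncollapsed.

Ancient solutions model singularities, and their curvature is often more positive than one has assumed. The basic example is the Hamilton-Ivey estimate. Chen \cite{Chen09} localized it and showed that complete ancient solutions have nonnegative curvature operator in dimension $3$, and nonnegative scalar curvature in all dimensions.

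In higher dimensions, the natural framework is due to Wilking \cite{Wil13}. Let $\g=\mathfrak{so}(n)$, or $\g=\mathfrak{u}(m)$ in the K\"ahler case, and regard the curvature operator as a Hermitian form on the complexification $\g_\C$. Wilking proved that for any subset $S\subset\g_\C$ invariant under the complex adjoint action, the condition
\begin{align}
\Rm(v,\bar v)\ge 0\quad\text{for all } v\in S \label{E101}
\end{align}
is preserved by the flow on compact manifolds. Suitable choices of $S$ give nonnegative curvature operator, nonnegative bisectional or orthogonal bisectional curvature, and the conditions weakly PIC, PIC$_1$ and PIC$_2$ used by Brendle-Schoen \cite{BS09}. Since the eigenvalues of $v$ can be prescribed freely, the sets $S$ come in continuous families.

For a few particular sets $S$, condition \eqref{E101} is known to improve on ancient solutions. Building on \cite[Section 4]{Wil13}, Bamler, Cabezas-Rivas and Wilking \cite[Lemma 4.2]{BCW19} showed that weakly PIC$_1$ implies weakly PIC$_2$ when the curvature is bounded. Li-Ni \cite[Theorem 1.3]{LN20} removed the curvature bound, and also proved that nonnegative orthogonal bisectional curvature implies nonnegative bisectional curvature. On K\"ahler surfaces, Cho-Li \cite[Lemma 4.6]{CL23} went on to nonnegative curvature operator. In dimension $4$, Cao-Xie \cite[Proposition 5.1]{CX25} showed that weakly PIC makes the curvature operator nonnegative on $\Lambda^+$ and on $\Lambda^-$, and they recently obtained full nonnegativity \cite{CX26}. Each of these results comes from a computation adapted to the set at hand.

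This leaves the following problem. Given an arbitrary invariant set $S$, on which adjoint orbits does \eqref{E101} force a lower curvature bound at positive times, and hence nonnegativity on ancient solutions? We solve this problem in all dimensions, in both the Riemannian and the K\"ahler case.

For $v\in\g_\C\subset\mathfrak{so}(n,\C)$ with eigenvalues $\alpha_1,\dots,\alpha_n$, we set $\nu(v)^2=\frac12\sum_i|\alpha_i|^2$. The \emph{nilpotent part} $\cN(S)$ of an invariant set $S$ is the set of nilpotent elements in the closure of $\C\cdot S$; see Definition \ref{def:inv}. Our main theorem reads as follows.

\begin{thm}\label{thm:main1}
Let $(M^n,g(t))_{t\in[0,T]}$ be a complete solution to the Ricci flow or the K\"ahler Ricci flow, and let $S\subset\g_\C$ be an invariant set. If the flow is nonnegative on $\cN(S)$, then at every $(x,t)\in M\times(0,T]$,
\begin{align}
\Rm(v,\bar v)\ge-\frac{\nu(v)^2}{2t}\quad\text{for all } v\in S. \label{E102}
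\end{align}
\end{thm}

The right-hand side of \eqref{E102} depends only on the eigenvalues of $v$. It is therefore constant along each adjoint orbit, although the orbit is usually unbounded. Moving the initial time to $-\infty$ leads to the following statement.

\begin{thm}\label{thm:main2}
Let $(M^n,g(t))_{t\in(-\infty,0]}$ be a complete ancient solution to the Ricci flow or the K\"ahler Ricci flow, and let $S\subset\g_\C$ be an invariant set. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The flow is nonnegative on $S$.
\item The flow is nonnegative on $\cN(S)$.
\item At each spacetime point, $\Rm(v,\bar v)$ is bounded below on each orbit contained in $S$.
\end{enumerate}
In particular, in each dimension Wilking's conditions define only finitely many classes of complete ancient solutions.
\end{thm}

Theorem \ref{thm:main2} contains all the improvements from \cite{BCW19}, \cite{LN20}, \cite{CL23} and \cite{CX25} quoted above. It also gives new ones under standard hypotheses. For example, in every complex dimension, a complete ancient solution to the K\"ahler Ricci flow with nonnegative orthogonal bisectional curvature satisfies
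\begin{align}
\scal\cdot R(X,\bar X,Y,\bar Y)\ge 2\,|\Rc(X,\bar Y)|^2 \label{E103}
\end{align}
for all $(1,0)$-vectors $X$ and $Y$. In real dimension $6$, a complete ancient solution with weakly PIC satisfies $\Rm(\omega,\omega)\ge0$ for the fundamental form $\omega$ of every orthogonal complex structure on every tangent space. Moreover, in all dimensions, nonnegativity of the curvature operator of a complete ancient solution can be tested on nilpotent $2$-forms alone. These statements are proved in Corollaries \ref{cor:rank}, \ref{cor:kahler} and \ref{cor:six}.

The next theorem shows that Theorem \ref{thm:main1} accounts for every lower bound of this kind.

\begin{thm}\label{thm:main3}
Let $S\subset\g_\C$ be an invariant set and $\cO\subset\g_\C$ an orbit. The following are equivalent, where in the K\"ahler case all curvature operators and flows are understood to be K\"ahler.
\begin{enumerate}[label=(\alph*)]
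\item Every algebraic curvature operator that is nonnegative on $S$ is nonnegative on $\cN(\cO)$.
\item Every complete Ricci flow on an interval $[0,T]$ that is nonnegative on $S$ satisfies $\Rm(v,\bar v)\ge-\nu(v)^2/(2t)$ for all $v\in\cO$ and $t>0$.
\item For every compact Ricci flow on an interval $[0,T]$ that is nonnegative on $S$, the function $\Rm(v,\bar v)$ is bounded below on $\cO$ at each spacetime point with $t>0$.
\end{enumerate}
\end{thm}

Thus on any orbit, either no lower bound holds in general, or the universal bound \eqref{E102} holds. Which case occurs is decided by pointwise algebra on finitely many nilpotent orbits.

Let us outline the proof of Theorem \ref{thm:main1}. Suppose that $v$ minimizes $\Rm(v,\bar v)$ on its orbit, with minimum $\lambda<0$. Wilking's second variation argument gives $\Rm^\#(v,\bar v)\ge0$, so that $\heat\lambda\ge2|\Rm(v)|^2$ in the barrier sense. The difficulty is that $|v|$ is not controlled, so the obvious inequality $|\lambda|\le|v|\,|\Rm(v)|$ is of no use. For special test forms of small rank, this has been overcome by explicit first variations; see \cite[Section 4]{Wil13}, \cite[Section 4]{BCW19} and \cite[Theorem 3.3]{Li24}, where the first variation is combined with Wilking's argument to produce a Riccati inequality. We follow the same scheme. The new point is that on an arbitrary orbit, the first variation says exactly that $\Rm(\bar v)$ commutes with $v$. The two matrices can then be triangularized together, and this gives $|\lambda|\le\nu(v)|\Rm(v)|$; see Lemma \ref{lem:key}.

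The hypothesis on $\cN(S)$ enters only to ensure that a minimizer exists, after a small positive perturbation of the curvature. The resulting estimate does not depend on the perturbation. It can therefore be localized by the method of Perelman \cite{Pe1} and Chen \cite{Chen09}, and no curvature bound is needed.

We stress what is not proved here. Our theorems do not pass from one nilpotent orbit to a larger one, as the Hamilton-Ivey estimate and \cite{CX26} do in dimensions $3$ and $4$. In particular, we do not decide whether weakly PIC$_1$ ancient solutions have nonnegative curvature operator in every dimension.

The rest of the paper is arranged as follows. Section 2 contains the algebraic estimates. In Section 3, we prove the three theorems and derive the applications. Section 4 discusses the remaining question.

\section{Critical points on adjoint orbits}

We treat two cases at the same time. In the Riemannian case, $G=O(n)$ and $G_\C=O(n,\C)$. In the K\"ahler case, $n=2m$, $G=U(m)\subset O(n)$ and $G_\C=GL(m,\C)\subset O(n,\C)$. Let $\g\subset\mathfrak{so}(n)$ be the Lie algebra of $G$, so that $\g_\C$ consists of complex skew-symmetric $n\times n$ matrices. We use the complex bilinear form and the norm
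\begin{align*}
\la v,w\ra=-\tfrac12\tr(vw),\qquad |v|^2=\la v,\bar v\ra=\tfrac12\tr(vv^*).
\end{align*}
The form is nondegenerate on $\g_\C$ and satisfies $\la[x,v],w\ra=\la x,[v,w]\ra$. Under the identification $\mathfrak{so}(n)=\Lambda^2\R^n$, the elements $e_i\wedge e_j$ with $i<j$ are orthonormal.

A symmetric operator $R$ on $\g$ is extended complex linearly, and we write $R(v,w)=\la Rv,w\ra$. If $\{b_a\}$ is an orthonormal eigenbasis of $R$ with eigenvalues $\lambda_a$, we set
\begin{align}
R^\#(v,w)=\frac12\sum_{a,c}\lambda_a\lambda_c\la[b_a,b_c],v\ra\la[b_a,b_c],w\ra,\qquad Q(R)=R^2+R^\#. \label{E201}
\end{align}
The map $Q$ is a quadratic polynomial in $R$. The curvature operator is normalized so that $\Rm(e_i\wedge e_j,e_i\wedge e_j)$ is the sectional curvature. On a K\"ahler manifold, $\Rm$ vanishes on the orthogonal complement of $\mathfrak{u}(m)$, and we regard it as an operator on $\g$.

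\begin{defn}\label{def:inv}
\begin{enumerate}[label=(\roman*)]
\item An \emph{orbit} is an orbit of $G_\C$ acting on $\g_\C$ by conjugation. An \emph{invariant set} is a nonempty union of orbits.
\item For $v\in\g_\C$ with eigenvalues $\alpha_1,\dots,\alpha_n$ on $\C^n$, we define $\nu(v)=\big(\frac12\sum_i|\alpha_i|^2\big)^{1/2}$.
\item The \emph{nilpotent part} of an invariant set $S$ is $\cN(S)=\{v\in\overline{\C\cdot S}\mid \nu(v)=0\}$.
\item An operator $R$ is \emph{nonnegative on $S$} if $R(v,\bar v)\ge0$ for all $v\in S$. A Ricci flow is nonnegative on $S$ if its curvature operator has this property at every spacetime point.
\end{enumerate}
\end{defn}

In (iv), the tangent space is identified with $\R^n$ by an orthonormal frame, which is taken to be unitary in the K\"ahler case. Since $S$ is $G$-invariant, the choice of frame does not matter. The function $\nu$ is continuous, homogeneous of degree one and constant on the closure of each orbit. It vanishes exactly at the nilpotent elements.

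The first lemma identifies $\cN(\cO)$ with the cone at infinity of the orbit $\cO$. Such cones were studied by Borho-Kraft \cite{BK79}. Gururaja, Maity and Seshadri \cite{GMS13} used them to show that Wilking's conditions imply weakly PIC.

\begin{lem}\label{lem:cone}
Let $\cO$ be an orbit.
\begin{enumerate}[label=(\roman*)]
\item Each $w\in\cN(\cO)$ is a limit $w=\lim_{k\to\infty} c_kv_k$ with $v_k\in\cO$, $c_k\in\C$ and $c_k\to0$.
\item If $R(v,\bar v)$ is bounded below on $\cO$, then $R$ is nonnegative on $\cN(\cO)$.
\item Given $\Lambda,\delta>0$, there exists $\rho<\infty$ with the following property. If $|R|\le\Lambda$ and $R$ is nonnegative on $\cN(\cO)$, then
\begin{align*}
R(v,\bar v)+\delta|v|^2>0\quad\text{for all } v\in\overline{\cO}\text{ with }|v|\ge\rho.
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
For (i), write $w=\lim c_kv_k$ with $v_k\in\cO$. If $\nu>0$ on $\cO$, then $|c_k|\nu(v_k)\to\nu(w)=0$ and hence $c_k\to0$. If $\cO$ is nilpotent, it is invariant under multiplication by positive numbers, by the Jacobson-Morozov theorem \cite{CM93}. In this case, we can arrange that $c_k\to0$ by rescaling $v_k$.

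If $R(v,\bar v)\ge-C$ on $\cO$, then (i) gives $R(w,\bar w)\ge-C\lim|c_k|^2=0$. This proves (ii).

Suppose (iii) fails. Then there are operators $R_k$ as in the statement and $v_k\in\overline{\cO}$ such that $|v_k|\to\infty$ and $R_k(v_k,\bar v_k)\le-\delta|v_k|^2$. Along a subsequence, $R_k\to R$ and $v_k/|v_k|\to w$. The operator $R$ is nonnegative on $\cN(\cO)$. Since $\nu(v_k)$ is constant, we have $\nu(w)=0$ and so $w\in\cN(\cO)$. But $R(w,\bar w)\le-\delta$, a contradiction.
\end{proof}

The next lemma is Wilking's. We reproduce the short proof, since we also need the first order condition.

\begin{lem}[Theorem 1 of \cite{Wil13}]\label{lem:wilking}
Let $R$ be a symmetric operator on $\g$, and suppose that $v\in\g_\C$ minimizes $w\mapsto R(w,\bar w)$ on the orbit of $v$. Then
\begin{align}
R([x,v],\bar v)=0\quad\text{for all } x\in\g_\C, \label{E202}
\end{align}
and $R^\#(v,\bar v)\ge0$.
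\end{lem}

\begin{proof}
For $x\in\g_\C$, the curve $w(z)=\exp(z\,\ad_x)v$ is holomorphic in $z\in\C$, lies in the orbit of $v$ and satisfies $w'(0)=[x,v]$. The function $f(z)=R(w(z),\overline{w(z)})$ has a minimum at $z=0$. The condition $\partial_zf(0)=0$ is \eqref{E202}, and the condition $\partial_z\partial_{\bar z}f(0)\ge0$ reads
\begin{align*}
R([x,v],\overline{[x,v]})\ge0.
\end{align*}
In other words, $R$ is nonnegative on the image of $A=\ad_v$. The Hermitian adjoint of $A$ is $A^*=-\ad_{\bar v}$, whose image is the complex conjugate of the image of $A$. Since $R$ is real, it is nonnegative on the image of $A^*$ as well.

It follows that $B=A^*RA$ is a nonnegative Hermitian operator with image contained in that of $A^*$. Hence $B=\sum_ju_ju_j^*$ for some vectors $u_j$ in the image of $A^*$. As $\la[b_a,b_c],v\ra=\la b_c,Ab_a\ra$, formula \eqref{E201} gives
\begin{align*}
R^\#(v,\bar v)=\frac12\sum_a\lambda_aR(Ab_a,\overline{Ab_a})=\frac12\tr(BR)=\frac12\sum_jR(u_j,\bar u_j)\ge0.
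\end{align*}
\end{proof}

We now come to the key estimate.

\begin{lem}\label{lem:key}
Let $R$ be a symmetric operator on $\g$, and suppose that $v\in\g_\C$ satisfies \eqref{E202}. Then
\begin{align*}
|R(v,\bar v)|\le\nu(v)\,|Rv|.
\end{align*}
\end{lem}

\begin{proof}
Set $w=R\bar v\in\g_\C$, so that $|w|=|Rv|$ and $R(v,\bar v)=\la v,w\ra$. By \eqref{E202}, for all $x\in\g_\C$,
\begin{align*}
\la x,[v,w]\ra=\la[x,v],w\ra=0.
\end{align*}
Since $[v,w]\in\g_\C$ and the bilinear form is nondegenerate on $\g_\C$, the matrices $v$ and $w$ commute. Therefore, there is a unitary basis of $\C^n$ in which both are upper triangular. Denote their diagonal entries by $\alpha_i$ and $\beta_i$. The $\alpha_i$ are the eigenvalues of $v$, and $\sum_i|\beta_i|^2\le\tr(ww^*)=2|w|^2$. Thus
\begin{align*}
|\la v,w\ra|=\frac12\Big|\sum_i\alpha_i\beta_i\Big|\le\Big(\frac12\sum_i|\alpha_i|^2\Big)^{1/2}\Big(\frac12\sum_i|\beta_i|^2\Big)^{1/2}\le\nu(v)\,|w|.
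\end{align*}
\end{proof}

Since $R^2(v,\bar v)=|Rv|^2$, Lemmas \ref{lem:wilking} and \ref{lem:key} combine to give the following.

\begin{prop}\label{prop:riccati}
Let $R$ be a symmetric operator on $\g$. Suppose that $v$ minimizes $w\mapsto R(w,\bar w)$ on the orbit of $v$, and that $R(v,\bar v)<0$. Then $\nu(v)>0$ and
\begin{align*}
Q(R)(v,\bar v)\ge\frac{R(v,\bar v)^2}{\nu(v)^2}.
\end{align*}
\end{prop}

The first Bianchi identity has not been used. Hence Proposition \ref{prop:riccati} also applies to $\Rm+\ep I$, where $I$ is the identity of $\g$.

\section{Proof of the main theorems}

By Uhlenbeck's trick, we identify the tangent bundles $(TM,g(t))$ with a fixed Euclidean bundle. In the K\"ahler case, the identification preserves the complex structure. The curvature operator then satisfies Hamilton's equation \cite{Ha86}
\begin{align}
\heat\Rm=2Q(\Rm). \label{E301}
\end{align}
Each invariant set defines a subbundle of the complexified $2$-forms that is independent of $t$ and preserved by parallel transport.

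\subsection{The lower bound}

We write $d_t=d_{g(t)}(x_0,\cdot)$ for the distance from a base point $x_0$, and use the following estimate of Perelman.

\begin{lem}[Lemma 8.3 (a) of \cite{Pe1}]\label{lem:dist}
Let $(M^n,g(t))$ be a complete Ricci flow with $\Rc\le(n-1)r_0^{-2}$ on $B_{g(t_1)}(x_0,r_0)$ at time $t_1$. Then at time $t_1$ and outside this ball,
\begin{align*}
\heat d_t\ge-\frac{5(n-1)}{3r_0}
\end{align*}
in the barrier sense.
\end{lem}

The barriers are lengths of variations of a minimizing geodesic. They are smooth functions that touch $d_t$ from above and have unit gradient at the point of contact.

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Let $\cO\subset S$ be an orbit, and let $\nu$ also denote the constant value of $\nu(\cdot)$ on $\overline{\cO}$. Since $\cN(\cO)\subset\cN(S)$, the flow is nonnegative on $\cN(\cO)$. After shortening the time interval, it suffices to prove \eqref{E102} for $v\in\cO$ at a point of the form $(x_0,T)$.

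\medskip
\noindent\textbf{Step 1: The cutoff function.} For each $r>0$, the set
\begin{align*}
\Omega_r=\{(x,t)\in M\times[0,T]\mid d_t(x)\le r\}
\end{align*}
is compact. Indeed, for any $t_0$, the closure of $B_{g(t_0)}(x_0,2r)$ is compact by completeness. On this set, $g(t)$ is uniformly close to $g(t_0)$ for $t$ near $t_0$. Hence $\{d_t\le r\}\subset B_{g(t_0)}(x_0,2r)$ for such $t$. The same comparison shows that $d_t(x)$ is continuous in $(x,t)$, and compactness follows.

In particular, there is $r_0\in(0,1)$ such that $\Rc\le(n-1)r_0^{-2}$ on $\Omega_{r_0}$. Set $L=2(n-1)/r_0$. Fix a smooth nonincreasing function $\eta:\R\to[0,1]$ with $\eta=1$ on $(-\infty,1]$, $\eta=0$ on $[2,\infty)$, and
\begin{align*}
2(\eta')^2/\eta-\eta''\le C_0\quad\text{on }\{\eta>0\},
\end{align*}
where $C_0>0$ is a universal constant. For instance, $\eta$ can be the square of a standard cutoff function. For $A>0$, we define
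\begin{align*}
\phi(x,t)=\eta\left(\frac{d_t(x)-L(T-t)-r_0}{A}\right).
\end{align*}
Then $\phi(x_0,T)=1$, and $\phi$ vanishes outside the compact set $\Omega=\Omega_{r_0+LT+2A}$.

Near any point where $\phi>0$ and $t>0$, there is a smooth function $\tilde\phi\le\phi$ that agrees with $\phi$ at the point and satisfies there
\begin{align}
\heat\tilde\phi+\frac{2|\nabla\tilde\phi|^2}{\tilde\phi}\le\frac{C_0}{A^2}. \label{E302}
\end{align}
Indeed, if $d_t\le r_0$ at the point, then $\phi=1$ nearby. Otherwise, we replace $d_t$ in the definition of $\phi$ by an upper barrier $\tilde d$ from Lemma \ref{lem:dist} with $\heat\tilde d\ge-L$. Then \eqref{E302} follows from $\eta'\le0$ and the choice of $C_0$.

\medskip
\noindent\textbf{Step 2: The perturbation.} Choose $\Lambda$ with $|\Rm|\le\Lambda$ on $\Omega$. Since $Q$ is quadratic, there is a constant $K=K(n,\Lambda)>0$ such that on $\Omega$,
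\begin{align*}
2Q(\Rm+\ep I)\le2Q(\Rm)+K\ep I\quad\text{for all }\ep\in[0,1].
\end{align*}
For $0<\delta\le e^{-KT}$, we set $\tilde R=\Rm+\delta e^{Kt}I$. By \eqref{E301}, we have on $\Omega$
\begin{align}
\heat\tilde R\ge2Q(\tilde R). \label{E303}
\end{align}
Both inequalities hold between real symmetric operators, and hence between the associated Hermitian forms on $\g_\C$.

\medskip
\noindent\textbf{Step 3: The maximum principle.} On the bundle over $\Omega$ with fiber $\overline{\cO}$, consider the continuous function
\begin{align*}
\Psi(x,t,v)=-t\,\phi(x,t)\,\tilde R(x,t)(v,\bar v).
\end{align*}
We claim that
\begin{align}
\Psi\le\frac{\nu^2}{2}\left(1+\frac{C_0T}{A^2}\right). \label{E304}
\end{align}
We may assume that $\Psi$ is positive somewhere. By Lemma \ref{lem:cone} (iii), $|v|$ is bounded on the set $\{\Psi>0\}$. Therefore, $\Psi$ attains a positive maximum at some $(x_1,t_1,v_1)$, where necessarily $t_1>0$ and $\phi(x_1,t_1)>0$. The element $v_1$ minimizes $\tilde R(x_1,t_1)(v,\bar v)$ on $\overline{\cO}$, and this set contains the orbit of $v_1$. By Proposition \ref{prop:riccati}, $\nu>0$ and
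\begin{align}
Q(\tilde R)(v_1,\bar v_1)\ge\nu^{-2}\tilde R(v_1,\bar v_1)^2\quad\text{at }(x_1,t_1). \label{E305}
\end{align}

Extend $v_1$ by parallel transport along the radial $g(t_1)$-geodesics from $x_1$, and keep the extension independent of $t$. This gives a smooth local section $v$ with values in $\overline{\cO}$ such that $\nabla v=0$ and $\Delta v=0$ at $(x_1,t_1)$. The function $u=-\tilde R(v,\bar v)$ is smooth and positive near $(x_1,t_1)$. By \eqref{E303} and \eqref{E305},
\begin{align}
\heat u\le-2\nu^{-2}u^2\quad\text{at }(x_1,t_1). \label{E306}
\end{align}

Let $\tilde\phi$ be the barrier from Step 1 at $(x_1,t_1)$. Then $t\tilde\phi u$ has a local maximum there, with respect to times $t\le t_1$. At this point we have $\nabla u=-u\nabla\tilde\phi/\tilde\phi$, and \eqref{E302} and \eqref{E306} give
\begin{align*}
0\le\heat(t\tilde\phi u)&=\phi u+t\phi\heat u+tu\left(\heat\tilde\phi+\frac{2|\nabla\tilde\phi|^2}{\tilde\phi}\right)\\
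&\le u\left(1-\frac{2t\phi u}{\nu^2}+\frac{C_0T}{A^2}\right).
\end{align*}
Since $u>0$ and $t\phi u$ is the maximum value of $\Psi$, this proves \eqref{E304}.

Evaluating \eqref{E304} at $(x_0,T)$, we obtain for every $v\in\cO$
\begin{align*}
\Rm(v,\bar v)+\delta e^{KT}|v|^2\ge-\frac{\nu^2}{2}\left(\frac1T+\frac{C_0}{A^2}\right).
\end{align*}
We keep $v$ fixed, let $\delta\to0$, and then let $A\to\infty$. This gives \eqref{E102}.
\end{proof}

\begin{rem}
The constant in \eqref{E102} cannot be improved in general. In the K\"ahler case, the complex structure $J$ is central, so $\{J\}$ is an orbit and $\cN(\{J\})=\{0\}$. Here $\nu(J)^2=m$ and $\Rm(J,J)=\scal/2$, so \eqref{E102} becomes $\scal\ge-m/t$. Complex hyperbolic space evolves with $\scal=-m/(t+c)$, where $c>0$ can be arbitrarily small.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
By continuity and homogeneity, (i) implies (ii). If (ii) holds, we apply Theorem \ref{thm:main1} on $[t_0,t]$ and obtain
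\begin{align*}
\Rm(v,\bar v)\ge-\frac{\nu(v)^2}{2(t-t_0)}\quad\text{for all }v\in S.
\end{align*}
Letting $t_0\to-\infty$ gives (i). It is clear that (i) implies (iii).

Suppose that (iii) holds, and let $\cO\subset S$ be an orbit. By Lemma \ref{lem:cone} (ii), the flow is nonnegative on $\cN(\cO)$. The implication from (ii) to (i), applied to $\cO$, shows that it is nonnegative on $\cO$. This proves (i).

Finally, $\cN(S)$ is a union of nilpotent orbits, and there are only finitely many of these \cite{CM93}.
\end{proof}

\subsection{Optimality of the nilpotent condition}

To prove the converse direction of Theorem \ref{thm:main3}, we insert a given curvature operator into a compact manifold by a standard logarithmic cutoff. Let $(M_0,g_0)$ be the round sphere $S^n$ in the Riemannian case, and $\C\mathbb{P}^m$ with the Fubini-Study metric in the K\"ahler case. Its curvature operator $R_0$ is positive definite on $\g$.

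\begin{lem}\label{lem:insert}
Let $S$ be an invariant set. Let $R_1$ be an algebraic curvature operator, K\"ahler in the K\"ahler case, such that $R_1(v,\bar v)\ge c_1|v|^2$ on $S$ for some $c_1>0$. Then there are a metric on $M_0$, K\"ahler in the K\"ahler case, and a constant $c>0$ such that $\Rm(v,\bar v)\ge c|v|^2$ on $S$ at every point, and $\Rm=R_1$ at some point $p$ in a suitable frame.
\end{lem}

\begin{proof}
Take normal coordinates $x$ for $g_0$ centered at a point $p$, and take them to be holomorphic normal coordinates $z$ in the K\"ahler case. Fix a smooth function $\xi:\R\to[0,1]$ that vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. For small $s>0$, set
\begin{align*}
\chi(x)=\xi\big(s\log(s/|x|)\big).
\end{align*}
Then $\chi=1$ near $p$, $\chi=0$ for $|x|\ge s$, and $|x|^k|\partial^k\chi|\le Cs$ for $1\le k\le4$.

Let $P=R_1-R_0$. In the Riemannian case, we add $-\frac13\chi P_{ikjl}x^kx^l$ to $(g_0)_{ij}$. In the K\"ahler case, we add $-\frac14\chi P_{i\bar jk\bar l}z^i\bar z^jz^k\bar z^l$ to a local K\"ahler potential of $g_0$. In both cases, on $\{|x|\le s\}$ the new metric is $O(s^2)$-close to the Euclidean one, and its first derivatives are $O(s)$. Every term in its second derivatives that contains a derivative of $\chi$ is also $O(s)$. Hence, in the frame obtained by orthonormalizing the coordinate frame,
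\begin{align*}
\Rm=(1-\chi)R_0+\chi R_1+O(s)
\end{align*}
on this set, and $\Rm=R_1$ at $p$. Outside this set the metric is unchanged. The convex combinations of $R_0$ and $R_1$ are uniformly positive on $S$, so the conclusion holds if $s$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
If (a) holds, then a flow that is nonnegative on $S$ is nonnegative on $\cN(\cO)$, and (b) follows from Theorem \ref{thm:main1}. It is clear that (b) implies (c).

Suppose that (a) fails. Then there are $w\in\cN(\cO)$ and an algebraic curvature operator $R$, nonnegative on $S$, with $R(w,\bar w)<0$. For small $\sigma>0$, the operator $R_1=R+\sigma R_0$ still satisfies $R_1(w,\bar w)<0$, and Lemma \ref{lem:insert} applies to it. Let $g(t)$ be the Ricci flow starting from the metric given by that lemma.

Since $M_0$ is compact, there is $T>0$ such that for all $t\in[0,T]$ the flow is nonnegative on $S$ and $\Rm(p,t)(w,\bar w)<0$. By Lemma \ref{lem:cone} (ii), $\Rm(p,T)(v,\bar v)$ is not bounded below on $\cO$. Thus (c) fails.
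\end{proof}

\subsection{Applications to ancient solutions}

If $S$ is a closed invariant cone, then $\cN(S)$ is just the set of nilpotent elements of $S$. We apply Theorem \ref{thm:main2} to three families of such cones.

\begin{cor}\label{cor:rank}
Let $(M^n,g(t))$ be a complete ancient solution to the Ricci flow, and let $k\ge1$. If the flow is nonnegative on all nilpotent $v\in\mathfrak{so}(n,\C)$ of rank at most $2k$, then it is nonnegative on all $v\in\mathfrak{so}(n,\C)$ of rank at most $2k$. In particular, the flow has nonnegative curvature operator if and only if it is nonnegative on all nilpotent elements.
\end{cor}

\begin{proof}
The elements of rank at most $2k$ form a closed invariant cone. For the last assertion, take $2k\ge n$.
\end{proof}

For $k=1$, the hypothesis is weakly PIC$_1$ and the conclusion is weakly PIC$_2$, so we recover the results of \cite{BCW19} and \cite{LN20}.

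In the K\"ahler case, we identify $\g_\C$ with $\mathfrak{gl}(m,\C)$ by restriction to $T^{1,0}M$. Our sign convention is that $R(X,\bar X,Y,\bar Y)$ is the bisectional curvature. In a unitary frame, for $v=(v^{i\bar j})$,
\begin{align*}
\Rm(v,\bar v)=\sum_{i,j,k,l} R_{i\bar jk\bar l}\,v^{i\bar j}\,\overline{v^{l\bar k}},\qquad R_{i\bar j}=\sum_kR_{i\bar jk\bar k},\qquad \sum_iR_{i\bar i}=\frac{\scal}{2}.
\end{align*}
Nonnegativity on all matrices of rank at most $k$ is the condition $\mathcal{C}_k$ of Ni-Niu \cite{NN11}.

\begin{cor}\label{cor:kahler}
Let $(M,g(t))$ be a complete ancient solution to the K\"ahler Ricci flow of complex dimension $m$, and let $1\le k<m$. Suppose that the flow is nonnegative on all nilpotent $v\in\mathfrak{gl}(m,\C)$ of rank at most $k$. Then it satisfies $\mathcal{C}_k$, and moreover
\begin{align}
\scal\cdot\Rm(v,\bar v)\ge2\,\Big|\sum_{i,j}R_{i\bar j}v^{i\bar j}\Big|^2 \label{E307}
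\end{align}
for every $v$ of rank at most $k$. In particular, nonnegative orthogonal bisectional curvature implies \eqref{E103}.
\end{cor}

\begin{proof}
Consider the invariant cone
\begin{align*}
S=\{v+c\,\mathrm{Id}\mid \mathrm{rank}(v)\le k,\ c\in\C\}.
\end{align*}
Since $k<m$, the number $c$ is an eigenvalue of $v+c\,\mathrm{Id}$. Hence $c$ stays bounded along a convergent sequence in $S$, which shows that $S$ is closed. For the same reason, every nilpotent element of $S$ has $c=0$ and so has rank at most $k$.

By Theorem \ref{thm:main2}, the flow is nonnegative on $S$. Thus, for each $v$ of rank at most $k$, the Hermitian form $\Rm$ is nonnegative on the span of $v$ and $\mathrm{Id}$. Inequality \eqref{E307} is the Cauchy-Schwarz inequality for this form.

For $k=1$, write $v=X\otimes\bar Y$. Then $\Rm(v,\bar v)=R(X,\bar X,Y,\bar Y)$, and $v$ is nilpotent if and only if $X$ and $Y$ are orthogonal. This gives the last assertion.
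\end{proof}

If $m=2$ and $k=1$, the cone $S$ is all of $\mathfrak{gl}(2,\C)$, and we recover \cite[Lemma 4.6]{CL23}.

\begin{cor}\label{cor:six}
Let $(M^{2m},g(t))$ be a complete ancient solution to the Ricci flow that is nonnegative on all $v\in\mathfrak{so}(2m,\C)$ with $v^2=0$. Let $J$ be an orthogonal complex structure on a tangent space, with fundamental form $\omega$. Then $\Rm$ is nonnegative on $\C\omega\oplus\Lambda^{2,0}_J$.

In particular, every complete $6$-dimensional ancient solution with weakly \emph{PIC} satisfies
\begin{align}
R_{1212}+R_{3434}+R_{5656}+2(R_{1234}+R_{1256}+R_{3456})\ge0 \label{E308}
\end{align}
in every orthonormal frame, where $R_{ijkl}=\Rm(e_i\wedge e_j,e_k\wedge e_l)$.
\end{cor}

\begin{proof}
Let $S$ be the set of $v\in\mathfrak{so}(2m,\C)$ that act as a scalar on some $m$-dimensional isotropic subspace $W\subset\C^{2m}$. This is an invariant cone. It is closed, because the space of such $W$ is compact and the scalar is an eigenvalue of $v$.

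If $v\in S$ is nilpotent, then $W\subset\ker v$. As $v$ is skew-symmetric, its image lies in $W^\perp=W$, and hence $v^2=0$. By Theorem \ref{thm:main2}, the flow is nonnegative on $S$.

Now let $W$ be an eigenspace of $J$. The matrix corresponding to $\omega$ acts on $W$ as a scalar, and the elements of $\Lambda^2W$ annihilate $W$. Hence $\C\omega\oplus\Lambda^2W\subset S$, which proves the first assertion.

If $v^2=0$, the image of $v$ is an isotropic subspace of even dimension. For $m\le3$ and $v\ne0$, this dimension is $2$, so $v=\zeta\wedge\zeta'$ for vectors $\zeta,\zeta'$ spanning an isotropic plane. The hypothesis is then exactly weakly PIC. Taking $\omega=e_1\wedge e_2+e_3\wedge e_4+e_5\wedge e_6$ gives \eqref{E308}.
\end{proof}

For $m=2$, every self-dual or anti-self-dual form is a multiple of some $\omega$, and we recover the result of \cite{CX25} quoted in the introduction.

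\begin{rem}
Neither \eqref{E103} nor \eqref{E308} follows from the hypothesis at a single point. The K\"ahler curvature tensor with
\begin{align*}
R(X,\bar X,Y,\bar Y)=|X^1Y^2+X^2Y^1|^2
\end{align*}
has nonnegative bisectional curvature. It has $R_{1\bar11\bar1}=0$ and $R_{1\bar1}=1$, so it violates \eqref{E103}.

For \eqref{E308}, let $R$ be the identity of $\mathfrak{so}(6)$ minus the curvature operator of $\C\mathbb{P}^3$ with holomorphic sectional curvature $1$. Its eigenvalues are $-1$ on $\R\omega$, $\frac12$ on $\mathfrak{su}(3)$ and $1$ on the complement of $\mathfrak{u}(3)$. If $v=\frac12(e_1+ie_2)\wedge(e_3+ie_4)$ for an orthonormal four-frame, then $|v|=1$ and $|\la v,\omega\ra|\le1$. Since $|\omega|^2=3$, we obtain $R(v,\bar v)\ge\frac12-\frac32\cdot\frac13=0$. So $R$ has weakly PIC, whereas $R(\omega,\omega)<0$.
\end{rem}

\section{Further discussion}

After Theorem \ref{thm:main2}, the only remaining distinctions among Wilking's conditions on ancient solutions are those between sets of nilpotent orbits. We expect that most of these also disappear.

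\begin{conj}
Every complete ancient solution to the Ricci flow with weakly \emph{PIC$_1$} has nonnegative curvature operator.
\end{conj}

This holds for $n\le4$ by \cite{Chen09} and \cite{CX26}, and we have no proof in general. By Corollary \ref{cor:rank}, it is enough to prove nonnegativity on the nilpotent elements of rank at least $4$. Theorem \ref{thm:main3} shows that this cannot be done by an estimate of the form \eqref{E102} on any orbit where nonnegativity does not already follow from pointwise algebra. As in the Hamilton-Ivey estimate, the error term would have to depend on more than the eigenvalues of $v$.

\end{document}
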